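\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,url}
\usepackage[shortlabels]{enumitem}
\usepackage[left=1.5in,right=1.5in,top=1in,bottom=1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem*{remark}{Remark}
\setenumerate[0]{label=(\alph*)}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\TC}{\operatorname{TC}}
\newcommand{\GC}{\operatorname{GC}}
\newcommand{\Y}{\mathrm{Y}}
\newcommand{\C}{\mathrm{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Fe}{\mathrm{F}_\varepsilon}

\begin{document}

\title[Two robots on a tree]{Geodesic motion planning for two robots on a tree: a short proof and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the results of Davis, Harrison and Recio-Mitter on the geodesic complexity of two-point configuration spaces of trees. For ordered configurations on a star graph, one lemma on broken lines in the plane handles the $\ell_1$ and $\ell_2$ metrics together. For unordered configurations on a tree, one rule for assigning robots to destinations replaces the case analysis. One of the stated values needs correction: for the unordered space of the $\Y$-graph, two motion planning rules suffice, but their domains cannot both be locally compact.
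\end{abstract}

\maketitle

\section{Introduction and statement of results}

Farber's topological complexity \cite{Farber} counts the continuous rules needed to choose a path between any two points of a space $X$. A \emph{rule} on $E\subset X\times X$ is a continuous map which assigns to each $(a,b)\in E$ a path $[0,1]\to X$ from $a$ to $b$; paths carry the compact-open topology. The number $\TC(X)$ is the least $m$ such that $X\times X$ can be partitioned into $m+1$ Euclidean neighborhood retracts (ENRs), each carrying a rule. Recio-Mitter \cite{RM} introduced the variant in which only shortest paths are allowed.

\begin{definition}
A path in a metric space $(X,g)$ is a \emph{geodesic} if its length is the distance between its ends. A rule whose values are geodesics is a \emph{geodesic motion planning rule} (GMPR). The \emph{geodesic complexity} $\GC(X,g)$ is the least $m$ such that $X\times X$ can be partitioned into $m+1$ ENRs, each carrying a GMPR.
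\end{definition}

Thus $\TC\le\GC$. Among configuration spaces, $\GC$ was computed for two points in $\R^n$ by Davis \cite{D}, and for two points on a tree by Davis, Harrison and Recio-Mitter \cite{DHR}, whose definition we have followed. The proof for star graphs is sketched again in the survey \cite{Dsurvey}, and the analysis of the $\Y$-graph is adapted to near-geodesics in \cite{Dnear}. Our aim is to simplify the proofs of \cite{DHR}.

Let $G$ be a finite tree with path metric $d$. The two spaces in question are
\[
\Fe=\{(a_1,a_2)\in G\times G \mid d(a_1,a_2)\ge\eps\},\qquad
\C=\{\{a_1,a_2\}\subset G\mid a_1\ne a_2\}.
\]
As in \cite{DHR}, $\eps>0$ is at most the length of each edge. For $i\in\{1,2\}$, lengths of paths are measured with the metric
\[
\ell_i(a,b)=\bigl(d(a_1,b_1)^i+d(a_2,b_2)^i\bigr)^{1/i}
\]
on $G\times G$, a path in $\C$ being first lifted to $G\times G$. The distance between two configurations is the infimum of the lengths of the paths joining them in the configuration space.

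\begin{thm}[\cite{DHR}]\label{thm:ord}
Let $G$ be a star graph with $k\ge3$ arms, and let $i\in\{1,2\}$.
\begin{enumerate}
\item If $k=3$, then $\GC(\Fe,\ell_i)=\TC(\Fe)=1$.
\item If $k\ge4$, then $\GC(\Fe,\ell_i)=\TC(\Fe)=2$.
\end{enumerate}
\end{thm}

The star with three arms, of any lengths, is called the $\Y$-graph.

\begin{thm}\label{thm:unord}
Let $G$ be a tree.
\begin{enumerate}
\item If $G$ is homeomorphic to an interval, then $\GC(\C,\ell_1)=\TC(\C)=0$.
\item If $G$ is homeomorphic to the $\Y$-graph, then $\TC(\C)=1$, and $\C\times\C$ can be partitioned into two sets carrying GMPRs. However, two such sets are never both locally compact, and $\GC(\C,\ell_1)=2$.
\item In all other cases, $\GC(\C,\ell_1)=\TC(\C)=2$.
\end{enumerate}
\end{thm}

\begin{remark}
Parts (a) and (c) are as in \cite[Theorem 2]{DHR}. Part (b) of that theorem asserts that $\GC(\C,\ell_1)=1$. Since ENRs are locally compact, that assertion is false for the definition given there and above. It becomes true if arbitrary domains are allowed. We prove both facts in Section \ref{sec:Yun}.
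\end{remark}

We quote three standard facts. The first two only supply the values of $\TC$, which \cite{DHR} also takes from the literature.
\begin{enumerate}[label=(F\arabic*)]
\item An ENR homotopy equivalent to a finite connected graph with first Betti number $\beta$ has $\TC=\min(\beta,2)$; see \cite{Farber,Far2}.
\item The space $\C$ is homotopy equivalent to a wedge of $\sum_v\binom{\deg v-1}{2}$ circles, the sum being over the vertices of $G$; see \cite[Theorem 11.1]{Far3}.
\item A locally compact semialgebraic set is an ENR. Indeed, it is locally contractible by triangulation \cite[Section 9.2]{BCR}, and a locally compact, locally contractible subset of $\R^N$ is an ENR \cite[IV.8.12]{Dold}.
\end{enumerate}
To apply (F3), embed $G$ piecewise linearly in a Euclidean space, and embed $\C$ by $\{a_1,a_2\}\mapsto(a_1+a_2,(a_1-a_2)\otimes(a_1-a_2))$. All domains constructed below are then semialgebraic by the Tarski--Seidenberg theorem, so they are ENRs as soon as they are locally closed.

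The proof of Theorem \ref{thm:ord} in \cite{DHR} sorts pairs of configurations by occupied arms and relative orientation, finds the $\ell_2$ cut locus case by case, and then modifies the partition for $\ell_1$. We instead record only the distance of each robot from the center. The length of a best path then depends only on the order in which the robots visit the center, and extra visits never help. This leaves at most two lengths to compare, in either metric, and neither has to be computed. For Theorem \ref{thm:unord}, we replace the classification of four-point subtrees by one question: does the arc between the robots overlap the arc between the destinations?

Several ingredients are borrowed. From \cite{DHR} come the use of planar pictures, the separate treatment of pairs where two candidate paths tie, the use of Euclidean shortest paths as $\ell_1$-geodesics, and the simultaneous and successive motions of Section \ref{sec:unord}. That Euclidean shortest paths are optimal for other costs is also familiar from \cite{HS,GL}. Polygonal decompositions and graph models of $\Fe$ and its relatives appear in \cite{AG,DO,LO}. Proposition \ref{prop:star} is modeled on Farber's three-rule planner for a graph \cite{Far2}.

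\section{The proof of Theorem \ref{thm:ord}: Geodesic motion planning for ordered pairs}

Let $G$ be a star with center $v$ and arms of lengths $L_1,\dots,L_k\ge\eps$. Arms contain $v$, and \emph{open arms} do not. Write $|x|=d(x,v)$. Fix $i\in\{1,2\}$, let $\|\cdot\|$ be the $\ell_i$ norm on $\R^2$, and let $e_1,e_2$ be the standard basis. Put
\[
P=\{(x_1,x_2)\mid x_1,x_2\ge0,\ x_1+x_2\ge\eps\},\qquad R_r=\{se_r\mid s\ge\eps\}\quad(r=1,2).
\]
The map $\rho:\Fe\to P$, $\rho(a)=(|a_1|,|a_2|)$, does not increase lengths.

Let $\Gamma$ be the bipartite graph with vertices $(r,j)$, for $r\in\{1,2\}$ and $1\le j\le k$, in which $(1,j)$ is joined to $(2,l)$ whenever $j\ne l$. It is connected, with first Betti number $k^2-3k+1$. For $k=3$ it is a hexagon.

\begin{definition}
We partition $\Fe$ into \emph{cells}, one for each vertex and each edge of $\Gamma$.
\begin{enumerate}
\item In the cell of the vertex $u=(r,j)$, both robots are on arm $j$, and robot $r$ is the farther from $v$. The \emph{wall} $W_u$ is the part of this cell where the other robot is at $v$.
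\item In the cell of the edge from $(1,j)$ to $(2,l)$, robot $1$ is on the open arm $j$ and robot $2$ is on the open arm $l$.
\end{enumerate}
The \emph{vertices of a cell} are $u$ in case (a), and the two ends of the edge in case (b).
\end{definition}

Vertex cells are closed, the walls are compact and disjoint, and removing the walls from any cell leaves an open set. The closure of an edge cell is obtained by adding the walls of its two vertices. The map $\rho$ carries the closure of each cell isometrically onto a convex polygon, and carries $W_{(r,j)}$ onto $\{se_r\mid\eps\le s\le L_j\}$. Two configurations in the closure of a cell are therefore joined by a \emph{segment}, along which both robots move uniformly. Every configuration near $a$ shares a closed cell with $a$, so distance in $\Fe$ is continuous.

\begin{lem}\label{lem:retract}
There is a deformation retraction $\theta$ of $\Fe$ onto a copy of $\Gamma$ which sends each vertex cell to its vertex and each edge cell into its open edge.
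\end{lem}

\begin{proof}
Retract each vertex cell onto its wall by moving the nearer robot to $v$. Then shrink $|a_1|$ and $|a_2|$ by a common factor until their sum is $\eps$.
\end{proof}

\subsection{Shortest broken lines in $P$}

A \emph{word} is a sequence $w=w_1\dots w_n$, $n\ge0$, in which the letters $1$ and $2$ alternate. For $p,q\in P$, a \emph{$w$-chain} from $p$ to $q$ is a sequence
\[
p=z_0,\ z_1,\ \dots,\ z_n,\ z_{n+1}=q,\qquad z_j\in R_{w_j}\quad(1\le j\le n).
\]
Let $\lambda_w(p,q)$ be the least length $\sum\|z_{j+1}-z_j\|$ of such a chain. The minimum is attained, and it is $1$-Lipschitz in $p$ and in $q$. Whatever the value of $i$, we call a $w$-chain \emph{taut} if it has the least \emph{Euclidean} length.

Let $\alpha_j$ and $\beta_j$ be the $w_j$-th coordinates of $z_{j-1}$ and $z_{j+1}$. Since the letters alternate, these numbers are zero, except that $\alpha_1$ is a coordinate of $p$ and $\beta_n$ is a coordinate of $q$. In particular, they do not depend on the chain.

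\begin{lem}\label{lem:chains}
Fix $p,q\in P$ and a word $w$ with $n$ letters.
\begin{enumerate}
\item A taut chain has length $\lambda_w(p,q)$, for $i=1$ as well as for $i=2$. It satisfies $\|z_j\|\le\max(\eps,\alpha_j,\beta_j)$ for $1\le j\le n$.
\item The taut chain is unique, unless $n=1$ and $p,q\in R_{w_1}$.
\item If $p\in R_{w_1}$ and $w'=w_2\dots w_n$, then $\lambda_w(p,q)=\lambda_{w'}(p,q)$, and repeating $p$ turns a taut $w'$-chain into a taut $w$-chain.
\item If $w'$ has fewer letters than $w$, then $\lambda_{w'}(p,q)\le\lambda_w(p,q)$. The inequality is strict if $n\ge2$, $w'=w_1\dots w_{n-1}$ and $q\notin R_1\cup R_2$.
\end{enumerate}
Parts (c) and (d) also hold with the two ends of the chain interchanged.
\end{lem}

\begin{proof}
(a) Write $z_j=s_je_{w_j}$. The $\ell_1$-length of the chain is a constant plus
\[
\sum_{j=1}^n\bigl(|s_j-\alpha_j|+|s_j-\beta_j|\bigr).
\]
Let $I_j$ be the closed interval with endpoints $\max(\eps,\alpha_j)$ and $\max(\eps,\beta_j)$. If $s_j\notin I_j$, then moving $s_j$ to the nearest point of $I_j$ strictly decreases both $|s_j-\alpha_j|$ and $|s_j-\beta_j|$, and so shortens the chain in both norms. Hence the minimizers for both norms lie in $\prod I_j$. On this box the $\ell_1$-length is constant, because each $I_j$ is a point or lies between $\alpha_j$ and $\beta_j$.

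(b) Suppose that two taut chains $z,z'$ first differ at index $j$. If $z_{j-1}\notin R_{w_j}$, then $z_j-z_{j-1}$ and $z_j'-z_{j-1}$ are not parallel, so the chain $(z+z')/2$ has smaller Euclidean length, which is impossible. Thus $j=1$ and $p\in R_{w_1}$. If $z_2\notin R_{w_1}$, then also $z_2'\notin R_{w_1}$, and the strict triangle inequality forces $z_1=p=z_1'$. So $z_2\in R_{w_1}$, which means that $n=1$ and $q\in R_{w_1}$.

(c) Repeating $p$ preserves length, and deleting $z_1$ does not increase it, in either norm.

(d) Every word with fewer letters is a subword of $w$, and deleting points does not lengthen a chain. In the last case, the $w_{n-1}$-th coordinate is positive at $z_{n-1}$ and at $q$, but zero at $z_n$. So deleting $z_n$ strictly shortens the chain in either norm.
\end{proof}

\subsection{Geodesics in $\Fe$}

A \emph{route} from a cell $\sigma$ to a cell $\tau$ is a walk $\omega=(u_1,\dots,u_n)$ in $\Gamma$ from a vertex of $\sigma$ to a vertex of $\tau$. If $\sigma=\tau$, we also allow the empty route. A route is \emph{minimal} if $n$ is as small as possible for the given $\sigma$ and $\tau$. The first coordinates of $u_1,\dots,u_n$ form a word $w$, and we write $\lambda_w(a,b)$ for $\lambda_w(\rho(a),\rho(b))$. For example, two robots on arm $1$ can exchange their order along the route $((1,1),(2,2),(1,3),(2,1))$, whose word is $1212$.

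Given such a route and $(a,b)\in\overline\sigma\times\overline\tau$, take a taut $w$-chain from $\rho(a)$ to $\rho(b)$. In $a$, robot $w_1$ is on the arm of $u_1$, and in $b$, robot $w_n$ is on the arm of $u_n$. So by Lemma \ref{lem:chains}(a), $\|z_j\|$ is at most the length of the arm of $u_j$, and $z_j=\rho(c_j)$ for a unique $c_j\in W_{u_j}$. Consecutive terms of $a,c_1,\dots,c_n,b$ share a closed cell. Join them by segments, and let $s_\omega(a,b)$ be the resulting path, traversed at constant speed. It has length $\lambda_w(a,b)$. It depends only on $\omega$, $a$ and $b$, since in the exceptional case of Lemma \ref{lem:chains}(b) it is the segment from $a$ to $b$ in $W_{u_1}$.

\begin{lem}\label{lem:routes}
The map $s_\omega$ is continuous on $\overline\sigma\times\overline\tau$. For each $(a,b)\in\sigma\times\tau$, there is a minimal route $\omega$ such that $s_\omega(a,b)$ is a geodesic.
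\end{lem}

\begin{proof}
Along a convergent sequence of pairs, the taut chains are bounded, and each of their subsequential limits is taut because the least Euclidean length is continuous. A constant-speed broken line depends continuously on its corners, so $s_\omega$ is continuous.

Let $\gamma$ be any path from $a$ to $b$. List the walls which it visits, ignoring consecutive visits to the same wall. The list is finite by uniform continuity. While $\gamma$ avoids the walls it stays in one cell, so the list is a route from $\sigma$ to $\tau$. If $w$ is its word, then $\rho\circ\gamma$ passes in order through the points of a $w$-chain, so $\gamma$ has length at least $\lambda_w(a,b)$. If this route is not minimal, replacing it by a minimal one does not increase $\lambda_w(a,b)$, by Lemma \ref{lem:chains}(d). So the shortest of the finitely many paths $s_\omega(a,b)$ with $\omega$ minimal is a geodesic.
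\end{proof}

\subsection{Two rules for the $\Y$-graph}

The two rules are the two directions around the hexagon.

\begin{prop}\label{prop:Y}
If $k=3$, then $\GC(\Fe,\ell_i)\le1$.
\end{prop}

\begin{proof}
Identify $\Gamma$ with $\R/6\Z$, linearly on edges and with the vertices at the integers. Let $D_+$ be the closed set of pairs with $\theta(b)=\theta(a)+\delta$ for some $\delta\in[0,5]$. For such a pair, let $\omega(a,b)$ list the vertices on the closed arc from $\theta(a)$ forward to $\theta(b)$, except that $\omega(a,b)$ is empty if $\delta=0$. Put $s_+(a,b)=s_{\omega(a,b)}(a,b)$.

To prove that $s_+$ is continuous, it suffices to consider sequences $(a^m,b^m)\to(a,b)$ in $D_+$ along which the two cells and the route $\omega$ are constant. Then $s_+(a^m,b^m)\to s_\omega(a,b)$ by Lemma \ref{lem:routes}. A limit can leave a cell only by landing on a wall. So $\omega(a,b)$ differs from $\omega$ at most by an initial vertex whose wall contains $a$ and a final vertex whose wall contains $b$. By Lemma \ref{lem:chains}(c), such vertices do not affect the path, and $s_\omega(a,b)=s_+(a,b)$.

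Define $D_-$ and $s_-$ in the same way, using the opposite direction. A nonempty minimal route from $\sigma$ to $\tau$ runs in one direction along at most three edges, none of which is $\sigma$ or $\tau$. So for each $(a,b)\in\sigma\times\tau$ it is the route used by $s_+$ or by $s_-$, as is the empty route when $\sigma=\tau$. Let $E\subset D_+$ be the set where $s_+$ is a geodesic. It is closed, since length is lower semicontinuous and distance is continuous. By Lemma \ref{lem:routes}, $s_-$ is defined and is a GMPR on the open complement of $E$.
\end{proof}

\subsection{Three rules for star graphs and the proof of Theorem \ref{thm:ord}}

\begin{prop}\label{prop:star}
For every $k\ge3$, $\GC(\Fe,\ell_i)\le2$.
\end{prop}

\begin{proof}
The minimal routes from $\sigma$ to $\tau$ have at most two words between them. Fix one minimal route for each word which occurs. By Lemma \ref{lem:routes}, at each point of $\sigma\times\tau$ one of the fixed routes gives a geodesic.

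Suppose that two words $w,w'$ occur, each with $n$ letters. Then $\sigma$ and $\tau$ are edge cells, since a vertex cell determines the first or last letter. They are distinct, so they have at most one common vertex, and hence $n\ge2$. Let
\[
Z_{\sigma\tau}=\{(a,b)\in\sigma\times\tau\mid\lambda_w(a,b)=\lambda_{w'}(a,b)\}.
\]
We claim that if $(a,b)\in\overline{Z_{\sigma\tau}}-Z_{\sigma\tau}$, then both $a$ and $b$ lie on walls. The equality $\lambda_w=\lambda_{w'}$ persists at $(a,b)$, so at least one of them does. By symmetry, suppose that $a$ lies on a wall and $b\in\tau$. One of the two words, say $w'$, begins with the letter of that wall. Deleting this letter from $w'$ leaves $y=w_1\dots w_{n-1}$. Lemma \ref{lem:chains}(c) and (d) give
\[
\lambda_{w'}(a,b)=\lambda_y(a,b)<\lambda_w(a,b),
\]
a contradiction which proves the claim.

Now partition $\Fe\times\Fe$ as follows.
\begin{itemize}
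\item[$E_0$.] Both $a$ and $b$ lie in vertex cells.
\item[$E_1$.] Exactly one of $a,b$ lies in a vertex cell, or $(a,b)$ lies in some $Z_{\sigma\tau}$.
\item[$E_2$.] All remaining pairs.
\end{itemize}
Call the sets $E_j\cap(\sigma\times\tau)$ the \emph{pieces} of $E_j$. The pieces of $E_0$ are closed. Taking the closure of a piece of $E_1$ adds only points of $E_0$; for $Z_{\sigma\tau}$ this is the claim. The pieces of $E_2$ are open. Hence each $E_j$ is locally closed and is the topological disjoint union of its pieces.

On a piece of $E_0$ or $E_1$, any one of the fixed routes gives a GMPR. On a piece of $E_2$, use the only fixed route, or the one which gives the strictly shorter path. This choice is locally constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ord}]
By Lemma \ref{lem:retract} and (F1), $\TC(\Fe)=\min(k^2-3k+1,2)$. Propositions \ref{prop:Y} and \ref{prop:star} give the matching upper bounds on $\GC$.
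\end{proof}

\section{The proof of Theorem \ref{thm:unord}: Geodesic motion planning for unordered pairs}
\label{sec:unord}

Now $G$ is any tree and the metric is $\ell_1$. Write $[x,y]$ for the arc from $x$ to $y$, and $[a]=[a_1,a_2]$ for $a\in\C$. A labeling $a=\{a_1,a_2\}$, $b=\{b_1,b_2\}$ determines one of the two \emph{matchings} $a_j\mapsto b_j$, whose \emph{cost} is $d(a_1,b_1)+d(a_2,b_2)$. Every path from $a$ to $b$ induces a matching and is at least as long as its cost. So if the robots follow the arcs $[a_j,b_j]$ of a cheapest matching without colliding, they trace a geodesic. In the \emph{uniform motion}, each robot traverses its arc at constant speed during $[0,1]$. This motion is continuous in the four labeled points.

\subsection{Three rules for a tree}\label{sec:three}

Let $O\subset\C\times\C$ be the set of pairs for which $[a]\cap[b]$ contains more than one point, and let $K$ be its complement.

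For $(a,b)\in O$, a non-vertex point $x$ interior to $[a]\cap[b]$ cuts $G$ into two components. Label so that $a_1,b_1$ lie in one and $a_2,b_2$ in the other. The arcs of this matching are disjoint. Both arcs of the other matching pass through $x$, so it costs strictly more.

For $(a,b)\in K$, let $[p,q]$ be the shortest arc from $[a]$ to $[b]$, where $p\in[a]$, $q\in[b]$, and possibly $p=q$. Then
\begin{equation}\label{eq:bridge}
d(a_j,b_l)=d(a_j,p)+d(p,q)+d(q,b_l)\qquad(j,l\in\{1,2\}),
\end{equation}
so the two matchings have equal cost. Thus $K$ is exactly the set where the costs agree. It is closed, and the cheaper matching varies continuously on $O$. On $K$ we send the nearer robot to the farther destination; that is, we label so that
\begin{equation}\label{eq:label}
d(a_1,p)\le d(a_2,p),\qquad d(b_1,q)\ge d(b_2,q).
\end{equation}
Let $A$ and $B$ be the subsets of $K$ where the first, respectively the second, inequality is an equality. They are closed by \eqref{eq:bridge}.

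\begin{lem}\label{lem:uniform}
With these labels, the uniform motion is a geodesic whenever $(a,b)\notin A\cap B$.
\end{lem}

\begin{proof}
We need only exclude collisions on $K$. Put $h(x)=-d(x,p)$ for $x\in[a]$ and $h(x)=d(x,p)$ otherwise. Along the path of each robot, $h$ is an affine function of time. By \eqref{eq:label}, its value for robot $1$ is at least its value for robot $2$ at times $0$ and $1$, and is greater at one of these times. So it is greater at all intermediate times.
\end{proof}

\begin{prop}\label{prop:tree}
Each of the three sets
\[
K-(A\cup B),\qquad (A\cup B)-(A\cap B),\qquad O\cup(A\cap B)
\]
is locally closed and carries a GMPR. Hence $\GC(\C,\ell_1)\le2$.
\end{prop}

\begin{proof}
By \eqref{eq:bridge} and \eqref{eq:label}, the labeling of $a$ is continuous on $K-A$. On $A$, the point $p$ is the midpoint of $[a]$. It is also a vertex of $G$, because a third direction leaves it towards the points of $[b]-[a]$. So $p$ is locally constant on $A$, and so are the edges at $p$ leading towards the two points of $a$. Number the edges of $G$, and let $a_1$ be the point whose edge has the smaller number. This labels $a$ continuously on $A$. In the same way, $b$ is labeled continuously on $K-B$ and on $B$.

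The uniform motion is now a GMPR on each of $O$, $K-(A\cup B)$, $A-B$ and $B-A$. The last two sets are closed in their union. This settles the first two sets of the proposition, each of which is a difference of closed sets.

If $(a,b)\in A\cap B$, the four points lie in four different components of $G-[p,q]$. So there is no collision if robot $1$ makes its whole trip and then robot $2$ makes its own. This is a GMPR on $A\cap B$. Moreover, moving the four points within their components keeps the pair in $K$. Thus the closed set $A\cap B$ misses the closure of the open set $O$. Their union is therefore locally closed, and the two GMPRs combine.
\end{proof}

In particular, the distance in $\C$ is always the cost of a cheapest matching.

\subsection{The $\Y$-graph}\label{sec:Yun}

Let $G$ be the $\Y$-graph, with center $v$.

\begin{prop}\label{prop:two}
The space $\C\times\C$ can be partitioned into two sets carrying GMPRs.
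\end{prop}

\begin{proof}
Here $A\cap B$ is empty, since $G-\{v\}$ has only three components. So the labels of Section \ref{sec:three} always give a geodesic uniform motion. Draw $G$ in the plane with straight arms at angles $2\pi/3$, and let $\varphi\in(-\pi,\pi]$ be the angle from the vector $a_1-a_2$ to the vector $b_1-b_2$.

We claim that $|\varphi|\le2\pi/3$. An arc in $G$ bends by at most $\pi/3$. So on $O$, both vectors are within $\pi/3$ of one direction of a segment common to $[a]$ and $[b]$. If $(a,b)\in K$ and the four points lie on an arc, their order is $a_2,a_1,b_2,b_1$, so $|\varphi|\le\pi/3$. In the remaining case, one pair lies on a single arm and the other occupies the other two open arms, so $\pi/3\le|\varphi|\le2\pi/3$.

The class of $\varphi$ modulo $\pi$ does not depend on the labels and is continuous on $\C\times\C$. By the claim, $\varphi$ itself is continuous on each of the sets $\{\varphi\ge0\}$ and $\{\varphi<0\}$. Changing the matching changes $\varphi$ by $\pi$, so the matching, and with it the uniform motion, is continuous on each of these sets.
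\end{proof}

\begin{prop}\label{prop:nottwo}
The space $\C\times\C$ cannot be partitioned into two locally compact sets carrying GMPRs.
\end{prop}

\begin{proof}
Rescale so that the arms have length at least $1$. For $0\le t\le1$, let $x$, $y_t$, $z_t$ be the points on arms $1$, $2$, $3$ at distances $1$, $1-t$, $t$ from $v$. Consider the pairs
\[
(\{x,c\},\{y_t,z_t\}),\qquad d(c,v)<1,\quad 0\le t\le1,
\]
and let $J$ be the arc formed by those with $c=v$. A geodesic joining such a pair has \emph{type $y$} or \emph{type $z$} according as the robot starting at $c$ ends at $y_t$ or at $z_t$. By continuity of path lifting to the ordered configuration space, the type chosen by a GMPR is locally constant on the pairs of this form in its domain.

First, \emph{there is no GMPR on $J$.} At $t=0$ we have $z_0=v$. In a geodesic of type $z$, the robot at $v$ would travel distance zero, and so would block the other robot. Hence the type is $y$ at $t=0$. By symmetry it is $z$ at $t=1$.

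Second, \emph{there is no GMPR on a neighborhood of any point of $J$.} By density we may assume $0<t<1$. If $c$ lies on arm $2$ at a small distance $\delta>0$ from $v$, then the matchings of types $y$ and $z$ cost $2-\delta$ and $2+\delta$, so type $y$ is forced. If $c$ lies on arm $3$ instead, type $z$ is forced. So the type cannot be locally constant at $c=v$.

Suppose now that $\C\times\C=E_0\sqcup E_1$, with both sets locally compact and carrying GMPRs. By the second statement, $J$ misses both interiors, so $J\subset\overline{E_0}\cap\overline{E_1}$. A locally compact subset of a Hausdorff space is open in its closure, so $J\cap E_0$ and $J\cap E_1$ are open in $J$. Since $J$ is connected, it lies in $E_0$ or in $E_1$. This contradicts the first statement.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unord}]
If $G$ is an interval, label so that $a_1<a_2$ and $b_1<b_2$. This matching is cheapest and its uniform motion has no collision, so one GMPR suffices. This proves (a). Otherwise, the number of circles in (F2) is one for the $\Y$-graph and at least two for all other trees, and (F1) gives the stated values of $\TC$. Part (c) now follows from Proposition \ref{prop:tree}, and part (b) from Propositions \ref{prop:tree}, \ref{prop:two} and \ref{prop:nottwo}.
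\end{proof}

\end{document}
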